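\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dimH}{\mathrm{dim}_\mathrm{H}}
\DeclareMathOperator{\supp}{\mathrm{supp}}
\DeclareMathOperator{\dist}{\mathrm{dist}}

\begin{document}

\title[Shrinking targets without typicality]{Shrinking targets in
  parameter space without typicality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Aspenberg and Persson on the
  Hausdorff dimension of shrinking target sets in families of
  piecewise expanding interval maps. It uses neither large deviations
  nor a mass distribution. It also shows that two hypotheses of the
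  theorem can be dropped: almost sure typicality of the marked point,
  and the bounds on the invariant densities.
\end{abstract}

\maketitle

\section{Introduction}

Given a dynamical system, the shrinking target problem of Hill and
Velani \cite{HillVelani} asks for the size of the set of points whose
$n$th iterate is within distance $r_n$ of a point $y$ for infinitely
many $n$. A recent survey is \cite{HuHuangLi}. In the parameter
version of the problem one has a family of maps $T_a$ and a marked
point $X(a)$, and asks for the size of
\[
\{\, a : |T_a^n (X(a)) - y| < r_n \text{ for infinitely many } n \,\}.
\]
For $\beta$-transformations, the Hausdorff dimension of such sets was
found by Persson and Schmeling \cite{PerssonSchmeling} and by Li,
Persson, Wang and Wu \cite{LiPerssonWangWu}.

Aspenberg and Persson \cite[Theorem~1]{AspenbergPersson} treated
non-linear piecewise expanding families, with $r_n$ comparable to
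$|(T_a^n)'(X(a))|^{-\alpha}$. They bounded the dimension from above by
the zero of a pressure function, and from below by $1/(1+\alpha)$ for
an open and dense set of $y$. The lower bound is the hard part. It
assumes that $X(a)$ is typical for the absolutely continuous invariant
measure of $T_a$ for almost every $a$, which Schnellmann
\cite{Schnellmann} had verified for several families. Typicality gives
a positive frequency of visits near $y$, and a large deviation
argument of Benedicks--Carleson type shows that some of these visits
occur at times when the image of a parameter cylinder is long. A
Cantor set and a measure on it are then built from those times. We
know of no other proof.

The point of this paper is that the two events need not be made to
coincide. A long image can be steered onto $y$ in a bounded number of
further steps, and this can be read off from \emph{one} map of the
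family. So no frequencies are needed, and the lower bound follows from
three short arguments.
\begin{enumerate}
\item Near a parameter which maximises the number of itineraries of a
  fixed length, a cylinder with short image splits into at most three
  pieces in that time. Hence almost every nearby parameter lies in
  infinitely many cylinders with long image
  (Proposition~\ref{pro:large}).
\item Under one map $T_{a_*}$, the iterates of any interval cover an
  open and dense part of the support of the invariant measure. Each
  point so covered is still covered when the parameter moves a little
  (Lemma~\ref{lem:cover}).
\item A covering argument turns the resulting statement about almost
  every parameter into a dimension bound (Lemma~\ref{lem:transfer}).
\end{enumerate}

These steps have antecedents. The count in (1) is of the kind used by
Hofbauer \cite[Lemma~13]{Hofbauer} for a single map, and versions of
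it occur in \cite{Schnellmann,AspenbergPersson}. Here the choice of
parameter is what makes it work uniformly. Step (2) is a soft form of
the covering properties in Liverani \cite{Liverani}. The lemma in (3)
is a case of the mass transference principle of Jaffard \cite{Jaffard}
and of Beresnevich and Velani \cite{BeresnevichVelani}. We prove it in
full, by an argument close in spirit to that of Eriksson-Bique
\cite{ErikssonBique}. For a fixed piecewise linear map, cylinders with
long image have been used in a similar way, see for instance
\cite{LiLiaoVelaniZorin,He}. The upper bound is proved essentially as
in \cite{AspenbergPersson}.

We use only two results without proof: the Lasota--Yorke theorem for a
single map, and Lebesgue's theorem that a finite singular measure has
derivative zero almost everywhere.

\section{Statement of results}

Let $T_a \colon [0,1] \to [0,1]$, $a \in [a_0,a_1]$, be a family of
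maps, let $X \colon [a_0,a_1] \to [0,1]$ be $C^1$, and put $\xi_n (a)
= T_a^n (X(a))$. We write $|\cdot|$ for the Lebesgue measure of a set.

\begin{assumption} \label{ass:branches}
  The map $T_a$ is monotone and $C^1$ on each of $p$ \emph{branches}
  $(b_i(a), b_{i+1}(a))$, where $0 = b_0 < b_1 < \cdots < b_p = 1$ are
  $C^1$ functions of $a$.
\end{assumption}

\begin{assumption} \label{ass:expanding}
  On every branch, $\lambda \leq |T_a'| \leq \Lambda$ and $T_a'$ is
  $L$-Lipschitz. The constants $\lambda > 1$, $\Lambda$ and $L$ do not
  depend on $a$.
\end{assumption}

\begin{assumption} \label{ass:parameter}
  For fixed $x$, both $T_a(x)$ and $T_a'(x)$ are $C^1$ in $a$ as long
  as $x$ remains in the same branch.
\end{assumption}

An \emph{$n$-cylinder}, or cylinder of generation $n$, is a maximal
open parameter interval on which each of $\xi_0, \ldots, \xi_{n-1}$
stays in one branch. For this purpose each $b_i$ is counted with one
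of its adjacent branches, and derivatives there are one-sided, so that
for example $X \equiv 1$ is allowed. Let $\mathscr{P}_n$ be the set of
$n$-cylinders. As in \cite{AspenbergPersson,Schnellmann}, it is
understood in the next assumption that $\mathscr{P}_n$ is finite, that
it covers all but finitely many parameters, and that $\xi_n$ is $C^1$
on its elements.

\begin{assumption} \label{ass:comparable}
  For all large $n$, the ratio $|\xi_n'(a)| / |(T_a^n)'(X(a))|$ lies
  between two positive constants, independent of $a$ and $n$.
\end{assumption}

\begin{assumption} \label{ass:measure}
  Each $T_a$ has exactly one absolutely continuous invariant
  probability measure $\mu_a$.
\end{assumption}

For $\alpha > 0$ and $y \in [0,1]$, put
\begin{align*}
  S_n (a) &= \sum_{k=1}^n \log |T_a' (\xi_k (a))|, \\
  E(y) &= \{\, a \in [a_0,a_1] : |\xi_n (a) - y| < e^{-\alpha S_n(a)}
  \text{ for infinitely many } n \,\}.
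\end{align*}

\begin{definition}
  For $s \geq 0$, the pressure of the potential $-s(1+\alpha) \log
  |T_a'|$ is
  \[
  P(s) = \limsup_{n \to \infty} \frac{1}{n} \log \sum_{I \in
    \mathscr{P}_n} \exp \bigl( -s (1+\alpha) \inf_I S_n \bigr).
  \]
\end{definition}

\begin{theorem} \label{the:main}
  Let Assumptions~\ref{ass:branches}--\ref{ass:measure} hold, let
  $\alpha > 0$, and let $s_0$ be the zero of $P$. Then
  \[
  \dimH E(y) \leq s_0 \qquad \text{for every } y.
  \]
  Moreover, any open interval $S$ contained in $\supp \mu_a$ for all
  $a$ has an open and dense subset $S_0$ such that
  \[
  \dimH E(y) \geq \frac{1}{1+\alpha} \qquad \text{for every } y \in
  S_0.
  \]
\end{theorem}

This contains \cite[Theorem~1]{AspenbergPersson}, which has the same
conclusions but also assumes that $X(a)$ is typical for almost every
$a$, and that the densities of the $\mu_a$ are uniformly bounded above
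and below on their supports.

We have made two conventions of \cite{AspenbergPersson} explicit.
First, Assumption~\ref{ass:parameter} reads ``piecewise $C^1$'' there.
We take the pieces to be given by the branches, as in
\cite[Section~2.1]{Schnellmann}, from whose setting the distortion
estimate of \cite{AspenbergPersson} is taken. Second, the elements of
$\mathscr{P}_n$ are called intervals of continuity of $\xi_n$ there.
This has to mean that the points $b_i$ count as discontinuities: for
tent maps $\xi_n$ is continuous everywhere, and without the cuts one
would get $s_0 = 0$. Our proof of the upper bound applies equally to
any coarser partition into intervals on which $\xi_n$ is continuous
and monotone, and the lower bound does not refer to a partition.

\section{Cylinders and distortion}

The ratio of $e^{S_n(a)}$ to $|(T_a^n)'(X(a))|$ lies in $[1/\Lambda,
\Lambda]$. By Assumption~\ref{ass:comparable} there are therefore $c
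\geq 1$ and $N \geq 1$ such that on every $n$-cylinder $I$ with $n
\geq N$,
\begin{equation} \label{eq:derivative}
  c^{-1} e^{S_n} \leq |\xi_n'| \leq c e^{S_n}.
\end{equation}
Thus $\xi_n \colon I \to [0,1]$ is strictly monotone, and
\begin{equation} \label{eq:length}
  |I| \leq c \exp \bigl( -\inf_I S_n \bigr) \leq c \lambda^{-n}.
\end{equation}
We take $N$ so large that $c^{-1} \lambda^N > \max_{i,a} |b_i'(a)|$.
From now on, only cylinders of generation at least $N$ are considered.

Let $R_i = \{\, (a,x) : b_i(a) < x < b_{i+1}(a) \,\}$. On $R_i$ the
functions $T_a(x)$ and $T_a'(x)$ are continuous in $a$ and uniformly
Lipschitz in $x$. Hence they extend continuously to the compact
closure of $R_i$, and are uniformly continuous on $R_i$.

For a word $w = w_0 \ldots w_{k-1}$ in the letters $0, \ldots, p-1$,
of length $|w| = k \geq 1$, let
\[
O_w = \{\, (a,x) : (a, T_a^j (x)) \in R_{w_j} \text{ for } 0 \leq j <
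k \,\}.
\]
This set is open in $[a_0,a_1] \times [0,1]$, and $T_a^k(x)$ is
continuous on it. Its section $O_w(a) = \{\, x : (a,x) \in O_w \,\}$
is a possibly empty open interval on which $T_a^k$ is strictly
monotone. For fixed $a$ and $k$, the sections are disjoint and cover
all but finitely many points of $[0,1]$.

The $(n+k)$-cylinders inside an $n$-cylinder $I$ are exactly the
non-empty sets among
\begin{equation} \label{eq:children}
  I_w = \{\, a \in I : (a, \xi_n (a)) \in O_w \,\}, \qquad |w| = k.
\end{equation}
For $k = 1$ this holds because, by the choice of $N$, the functions
$\xi_n - b_i$ are strictly monotone on $I$, all in the same direction.
The general case follows by induction.

\begin{lemma} \label{lem:distortion}
  We have $\sup_I S_n - \inf_I S_n = o(n)$, uniformly in $I \in
  \mathscr{P}_n$.
\end{lemma}

\begin{proof}
  Let $N \leq j < n$. By \eqref{eq:derivative}, $|\xi_j'| \leq c^2
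  \lambda^{j-n} |\xi_n'|$ on $I$, so $|\xi_j (I)| \leq c^2
  \lambda^{j-n}$. By this and \eqref{eq:length}, the points $(a,
  \xi_j(a))$, $a \in I$, form a set of diameter at most $2c^2
  \lambda^{j-n}$, and this set lies in a single $R_i$. If $\omega$ is
  a modulus of continuity for $\log |T_a'(x)|$ on all the $R_i$, then
  \[
  \sup_I S_n - \inf_I S_n \leq N \log \Lambda + \sum_{m=1}^{n} \omega
  (2 c^2 \lambda^{-m}) = o(n). \qedhere
  \]
\end{proof}

\section{Proof of the Upper Bound}

We have $n \log \lambda \leq S_n \leq n \log \Lambda$, and $\#
\mathscr{P}_n = O(p^n)$ by \eqref{eq:children}. So $P$ is finite,
continuous and strictly decreasing to $-\infty$, with $P(0) \geq 0$.
It has a unique zero $s_0$, and $P(s) < 0$ for $s > s_0$.

Let $I \in \mathscr{P}_n$. By monotonicity and \eqref{eq:derivative},
the set of $a \in I$ with $|\xi_n(a) - y| < e^{-\alpha S_n(a)}$ has
diameter at most
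\[
d_{n,I} = 2c \exp \bigl( -(1+\alpha) \inf_I S_n \bigr).
\]
With countably many exceptions, each point of $E(y)$ lies in such a
set for infinitely many $n$. If $s > s_0$, then $\sum_{n \geq N}
\sum_{I \in \mathscr{P}_n} d_{n,I}^s$ converges since $P(s) < 0$.
Hence $E(y)$ has zero $s$-dimensional Hausdorff measure, and $\dimH
E(y) \leq s_0$.

\section{Large images}

\begin{proposition} \label{pro:large}
  There are an open interval $A \subset [a_0,a_1]$ and a number
  $\delta > 0$ with the following property. Call an $n$-cylinder $I$
  \emph{large} if\/ $|\xi_n(I)| \geq \delta$. Then almost every $a \in
  A$ lies in large cylinders of infinitely many generations.
\end{proposition}

\begin{proof}
  Fix $q$ with $\lambda^q > 3$. Choose $a_* \in (a_0,a_1)$ for which
  the number of words $w$ of length $q$ with $O_w(a_*) \neq \emptyset$
  is maximal, and mark a point $x_w$ in each of these sets. Since the
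  $O_w$ are open, there is an open interval $A \ni a_*$ such that $x_w
  \in O_w(a)$ for all these words and all $a \in A$. By maximality, no
  other word of length $q$ occurs for any $a \in A$. Let $\delta$ be
  the least distance between two marked points.

  Let $I \subset A$ be an $n$-cylinder which is not large, and put $Q
  = \xi_n (I)$. Suppose that $I_w \neq \emptyset$, where $|w| = q$.
  Then for some $a \in A$ the interval $O_w(a)$ meets $Q$. It contains
  $x_w$ and no other marked point. So either $x_w \in Q$, or $x_w$ is
  the nearest marked point to the left or to the right of $Q$. As $Q$
  contains at most one marked point, there are at most three
  possibilities for $w$. By \eqref{eq:children}, $I$ contains at most
  three $(n+q)$-cylinders.

  Now let $I \subset A$ be any $n$-cylinder, and let $Z$ be the set of
  points of $I$ which lie in no large cylinder of generation $n$ or
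  higher. By induction on $j$, at most $3^j$ cylinders of generation
  $n + jq$ meet $Z$. Hence \eqref{eq:length} gives
  \[
  |Z| \leq 3^j c \lambda^{-n-jq} \to 0, \qquad j \to \infty.
  \]
  There are countably many such sets $Z$. Since $A$ is open and the
  cylinders shrink, these sets contain all but countably many of the
  points of $A$ at which the conclusion fails.
\end{proof}

\section{Proof of the Lower Bound}

\subsection{Reaching the target}

We need the theorem of Lasota and Yorke \cite{LasotaYorke}, as
extended by Wong \cite{Wong}, see also
\cite[Theorem~1]{HofbauerKeller}: \emph{Let $T \colon [0,1] \to [0,1]$
have finitely many $C^1$ branches with Lipschitz derivative, and let
$\inf |T'| > 1$. For every absolutely continuous probability measure
$\eta$, the averages $\frac{1}{n} \sum_{k=1}^n \eta \circ T^{-k}$
converge in total variation to an absolutely continuous $T$-invariant
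probability measure.}

Let $A$, $a_*$ and $\delta$ be as in Proposition~\ref{pro:large} and
its proof.

\begin{lemma} \label{lem:cover}
  There is an open and dense set $S_0 \subset S$ such that for every
  $y \in S_0$ there are an open interval $A' \subset A$ and numbers
  $\rho, K > 0$ for which the following holds. Every large
  $n$-cylinder $I \subset A'$ contains an $m$-cylinder $J$ with $n < m
  \leq n + K$ and
  \[
  \xi_m (J) \supset [y - \rho, y + \rho].
  \]
\end{lemma}

\begin{proof}
  Write $T = T_{a_*}$. For an open interval $U \subset [0,1]$,
  consider the open set
  \[
  G(U) = \bigcup_w T^{|w|} (U \cap O_w (a_*)),
  \]
  where $w$ runs over all words. If $\eta$ is normalised Lebesgue
  measure on $U$, then each $\eta \circ T^{-k}$, $k \geq 1$, gives
  full measure to $G(U)$. By the Lasota--Yorke theorem and
  Assumption~\ref{ass:measure}, so does $\mu_{a_*}$. Hence $G(U) \cap
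  S$ is dense in $S$.

  Take a finite family $\mathscr{U}$ of open intervals such that every
  subinterval of $[0,1]$ of length at least $\delta$ contains one of
  them. Then
  \[
  S_0 = S \cap \bigcap_{U \in \mathscr{U}} G(U)
  \]
  is open and dense in $S$.

  Let $y \in S_0$. For each $U \in \mathscr{U}$ there are a word $w$,
  of some length $k$, and points $u, v \in U \cap O_w(a_*)$ with $T^k
  (u) < y < T^k (v)$. By continuity there are $\rho > 0$ and an open
  interval $A'$ with $a_* \in A' \subset A$ such that
  \[
  u, v \in O_w (a), \qquad T_a^k (u) < y - \rho, \qquad T_a^k (v) > y
  + \rho
  \]
  for all $a \in A'$. Since $\mathscr{U}$ is finite, the same $\rho$
  and $A'$ can be used for all $U$, and the lengths $k$ are bounded by
  some $K$.

  If $I \subset A'$ is a large $n$-cylinder, then $\xi_n(I)$ contains
  some $U \in \mathscr{U}$. With $w,k,u,v$ as above, take $a, a' \in
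  I$ such that $\xi_n(a) = u$ and $\xi_n(a') = v$. By
  \eqref{eq:children}, both lie in the $(n+k)$-cylinder $J = I_w$. The
  interval $\xi_{n+k}(J)$ contains $T_a^k(u)$ and $T_{a'}^k(v)$, and
  therefore $[y-\rho, y+\rho]$.
\end{proof}

\subsection{From measure to dimension}

\begin{lemma} \label{lem:transfer}
  Let $0 < s < 1$ and let $B_0$ be a bounded interval. Let $I_1, I_2,
  \ldots$ be intervals with $0 < |I_j| \to 0$ such that almost every
  point of $B_0$ lies in infinitely many of them. If $B_j \subset I_j$
  are compact intervals with $|B_j|^s \geq |I_j|$, then $\dimH
  (\limsup_j B_j) \geq s$.
\end{lemma}

\begin{proof}
  Suppose not. Then $\limsup_j B_j$ can be covered by non-empty open
  intervals $V_i$ with $\sum_i |V_i|^s \leq (|B_0|/4)^s$. Call an
  interval $B \subset B_0$ of positive length \emph{light} if
  \[
  \sum_{V_i \cap B \neq \emptyset} |V_i|^s \leq (|B|/4)^s.
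  \]
  In particular $B_0$ is light. We claim that every light interval $B$
  contains light intervals $B_j$ with $j$ arbitrarily large.

  Let $\nu$ be the finite discrete measure obtained by placing mass
  $|V_i|^s$ at the midpoint of each $V_i$. By Lebesgue's theorem,
  \begin{equation} \label{eq:singular}
    \nu ([a-r, a+r]) = o(r), \qquad r \to 0,
  \end{equation}
  for almost every $a$. Since $s < 1$, the $V_i$ which meet $B$ have
  total length at most $|B|/4$, so their concentric triples cover at
  most three quarters of $B$. We can thus choose an interior point $a$
  of $B$ which lies outside these triples, satisfies
  \eqref{eq:singular}, and belongs to infinitely many $I_j$.

  Let $a \in I_j$, with $j$ so large that $I_j \subset B$. If $V_i$
  meets $B_j$, then $|V_i| \leq \dist (a, V_i) \leq |I_j|$, so the
  midpoint of $V_i$ is within $2|I_j|$ of $a$. By \eqref{eq:singular},
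  for all large such $j$,
  \[
  \sum_{V_i \cap B_j \neq \emptyset} |V_i|^s \leq \nu \bigl(
  [a - 2|I_j|, a + 2|I_j|] \bigr) \leq 4^{-s} |I_j| \leq (|B_j|/4)^s.
  \]
  This proves the claim.

  The claim yields nested light intervals $B_{j_1} \supset B_{j_2}
  \supset \cdots$ with $j_l \to \infty$. Their common point belongs to
  $\limsup_j B_j$, hence to some $V_i$. This $V_i$ meets every
  $B_{j_l}$, so $|V_i| \leq |B_{j_l}|/4 \to 0$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

Let $y \in S_0$ and $0 < s < 1/(1+\alpha)$, and take $A'$, $\rho$ and
$K$ from Lemma~\ref{lem:cover}. Let $I \subset A'$ be a large
$n$-cylinder, let $J \subset I$ be the $m$-cylinder given by that
lemma, and put $\sigma = \sup_J S_m$. Since $\sigma \geq n \log
\lambda$, we have $e^{-\alpha \sigma} \leq \rho$ when $n$ is large.
Then
\[
B = \{\, a \in J : |\xi_m (a) - y| \leq \tfrac{1}{2} e^{-\alpha
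  \sigma} \,\}
\]
is a compact interval with $|\xi_m (B)| = e^{-\alpha \sigma}$, and
\begin{equation} \label{eq:hit}
  |\xi_m (a) - y| < e^{-\alpha S_m (a)}, \qquad a \in B.
\end{equation}
By \eqref{eq:derivative}, $|B| \geq c^{-1} e^{-(1+\alpha) \sigma}$.
By Lemma~\ref{lem:distortion} and $\inf_I S_n \geq n \log \lambda$,
\[
\sigma \leq \sup_I S_n + K \log \Lambda = (1 + o(1)) \inf_I S_n,
\]
uniformly in $I$. As $s(1+\alpha) < 1$, there is an $n_0$ such that
for $n \geq n_0$,
\[
|B|^s \geq c \exp \bigl( -\inf_I S_n \bigr) \geq |I|,
\]
where the last step is \eqref{eq:length}.

List the pairs $(I,B)$ of all generations $n \geq n_0$ as a sequence
$(I_j, B_j)$. Each generation contributes finitely many pairs. So
$|I_j| \to 0$, and $\limsup_j B_j \subset E(y)$ by \eqref{eq:hit}.
Since $A'$ is open, Proposition~\ref{pro:large} shows that almost
every point of $A'$ lies in infinitely many $I_j$. Lemma~\ref{lem:transfer},
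with $B_0 = A'$, gives $\dimH E(y) \geq s$. Letting $s$ increase to
$1/(1+\alpha)$ completes the proof of Theorem~\ref{the:main}. \qed

\end{document}
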